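\documentclass[11pt,a4paper,reqno,oneside]{amsart}
\usepackage{amssymb,cite}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fs}{\mathfrak{s}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The negative spectrum of the Robin Laplacian]{An effective Hamiltonian for the whole negative spectrum of the Robin Laplacian, with optimal remainder}
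\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the Laplacian $Q^\Omega_\alpha$ in a domain $\Omega\subset\RR^\nu$ with the boundary condition $\partial u/\partial n=\alpha u$, as $\alpha\to+\infty$. Pankrashkin and Popoff approximated each fixed eigenvalue of $Q^\Omega_\alpha+\alpha^2$ by the corresponding eigenvalue of $-\Delta_S-\alpha K$, where $K$ is the sum of the principal curvatures of $S=\partial\Omega$. Their remainder is $\cO(\log\alpha)$ for $C^2$ boundaries and $\cO(1)$ for $C^3$ boundaries.

We write the same operator on the parallel hypersurface at depth $1/(2\alpha)$. For $C^{1,1}$ boundaries, it then gives all the negative eigenvalues of $Q^\Omega_\alpha$ with a uniform remainder $\cO(1)$, and each fixed one with a remainder $\cO(1/\alpha)$. Both orders are attained on balls. As a consequence, the operator $-\Delta_S-\alpha K$ has a bounded remainder for $C^{1,1}$ boundaries, and an explicit additional potential makes this remainder $o(1)$. The new effective Hamiltonian extends to all compact $C^1$ boundaries. In the class $C^{1,\theta}$ its remainder is $\cO(\alpha^{2-2\theta})$ on the whole negative spectrum and $\cO(\alpha^{2-3\theta})$ for a fixed eigenvalue.

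\medskip
\centerline{\small{\it 2020 Mathematics Subject Classification}: 35P15, 35P20, 35J05, 58C40.}
\end{abstract}

\maketitle

\section{Introduction}

Consider an open set $\Omega\subset\RR^\nu$, $\nu\ge2$, lying locally on one side of its boundary $S$. We always assume that $S$ is non-empty and at least $C^1$, and we write $n$ for the outer unit normal. The Robin Laplacian $Q^\Omega_\alpha$, $\alpha>0$, is the self-adjoint operator in $L^2(\Omega)$ generated by the form
\[
\fq_\alpha[u]=\int_\Omega|\nabla u|^2\,\dd x-\alpha\int_S u^2\,\dd S,\qquad u\in H^1(\Omega).
\]
For a lower semibounded self-adjoint operator $B$ with form $\fb$ we put
\[
E_j(B):=\inf_{\dim F=j}\ \max_{0\ne u\in F}\frac{\fb[u]}{\|u\|^2},\qquad j\in\NN,
\]
where $F$ runs over the subspaces of the form domain. This is the $j$th eigenvalue of $B$ whenever it lies below the essential spectrum. Our purpose is to describe all the negative values $E_j(Q^\Omega_\alpha)$ at once as $\alpha\to+\infty$.

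We first recall what is known for bounded domains and fixed $j$. The leading term was studied in \cite{LOS,LP}, and it equals $-\alpha^2$ for $C^1$ domains \cite{LZ,DK}. For Lipschitz domains, $\alpha^{-2}E_1(Q^\Omega_\alpha)$ need not converge \cite{DP}. For smooth domains the second term is $-\alpha K_{\max}$, where $K_{\max}$ is the maximum of the sum $K$ of the principal curvatures \cite{P13,EMP,PP15}; see \cite{KP} for $j=1$ and $C^{1,1}$ domains. In the plane, full expansions and tunneling estimates for non-degenerate maxima of $K$ were obtained in \cite{HK17,HKR}. Our starting point is the work of Pankrashkin and Popoff \cite{PP}, who considered
\[
R_j(\alpha):=E_j(Q^\Omega_\alpha)+\alpha^2-E_j(-\Delta_S-\alpha K),
\]
with $\Delta_S$ the Laplace--Beltrami operator. For a class of possibly unbounded domains and for fixed $j$, they proved that $R_j(\alpha)=\cO(\log\alpha)$ if $S$ is $C^2$, and that $R_j(\alpha)=\cO(1)$ if $S$ is $C^3$ and $K$ attains its supremum. Effective operators for domains with corners are studied in \cite{KOP,P26}.

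The known estimates that are uniform in $j$ are less precise. For bounded $C^3$ domains, Kachmar, Keraval and Raymond \cite{KKR} enclosed the eigenvalues below $-c\alpha^2$, $c>0$, between those of the two operators
\[
-\alpha^2-(1\pm C\alpha^{-1})\Delta_S-\alpha K\pm C .
\]
This leaves an uncertainty of order $\alpha$ when $E_j(Q^\Omega_\alpha)+\alpha^2$ is of order $\alpha^2$. Helffer and Kachmar \cite{HK22} treated all the negative eigenvalues of smooth simply connected planar domains, and compared them with $E_j(-\Delta_S)-\alpha^2$ up to $\cO\big(\alpha+\alpha^{-1/2}E_j(-\Delta_S)\big)$. For smooth bounded domains, the bounds on the Dirichlet-to-Neumann map in \cite{GKLP} give the same comparison up to $\cO(\alpha)$.

We will obtain a bounded remainder on the whole negative spectrum for the following domains.

\begin{definition}
We call $\Omega$ \emph{$C^{1,1}$-admissible} if $n$ is locally Lipschitz and
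\begin{itemize}
\item[(H1)] for some $\delta_0>0$, the map $(s,t)\mapsto s-tn(s)$ sends $S\times(0,\delta_0)$ injectively into $\Omega$;
\item[(H2)] the shape operator $L:=\dd n$ is essentially bounded.
\end{itemize}
\end{definition}

This class contains the $C^2$-admissible domains of \cite{PP} and all domains with a compact $C^{1,1}$ boundary. With $\kappa_1,\dots,\kappa_{\nu-1}$ the eigenvalues of $L$, we write
\[
K:=\sum_i\kappa_i,\qquad |L|^2:=\sum_i\kappa_i^2,\qquad K_{\max}:=\operatorname*{ess\,sup}_S K,\qquad \|L\|_\infty:=\operatorname*{ess\,sup}_S|L|.
\]
In the normal direction, the eigenfunctions have approximately the probability density $2\alpha e^{-2\alpha t}$, whose mean is $1/(2\alpha)$. We therefore move the operator of \cite{PP} to the parallel hypersurface at that depth:
\begin{equation}\label{eq-T}
S_\alpha:=\Big\{s-\frac{n(s)}{2\alpha}:\ s\in S\Big\},\qquad
T_\alpha:=-\Delta_{S_\alpha}-\alpha K_\alpha\ \text{ in }L^2(S_\alpha).
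\end{equation}
Here $K_\alpha=\sum_i\kappa_i\big(1-\frac{\kappa_i}{2\alpha}\big)^{-1}$ is the sum of the principal curvatures of $S_\alpha$. Our main result reads as follows.

\begin{theorem}\label{thm1}
Let $\Omega$ be $C^{1,1}$-admissible. There are $C,\alpha_0>0$ such that, for all $\alpha\ge\alpha_0$ and all $j$ with $E_j(Q^\Omega_\alpha)<0$,
\begin{equation}\label{eq-th1}
\big|E_j(Q^\Omega_\alpha)+\alpha^2-E_j(T_\alpha)\big|\le C\Big(\frac1\alpha+\frac{|E_j(T_\alpha)|}{\alpha^2}\Big).
\end{equation}
The right-hand side is $\cO(1)$ uniformly in these $j$. Each fixed $j$ is covered for large $\alpha$, and then the right-hand side is $\cO(1/\alpha)$.
\end{theorem}

Returning to $S$, we remove the logarithm from the theorem of \cite{PP} and identify the next term.

\begin{theorem}\label{thm2}
Let $\Omega$ be $C^{1,1}$-admissible and $e_j(\alpha):=E_j\big(-\Delta_S+\alpha(K_{\max}-K)\big)$. There are $C,\alpha_0>0$ such that, for all $\alpha\ge\alpha_0$ and all $j$ with $E_j(Q^\Omega_\alpha)<0$,
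\begin{equation}\label{eq-th2}
\Big|E_j(Q^\Omega_\alpha)+\alpha^2-E_j\big(-\Delta_S-\alpha K-\tfrac12|L|^2\big)\Big|\le C\,\frac{1+e_j(\alpha)}{\alpha}.
\end{equation}
For fixed $j$ the right-hand side is $o(1)$, and
\begin{equation}\label{eq-R}
-\frac{\|L\|_\infty^2}{2}+o(1)\le R_j(\alpha)\le-\frac{K_{\max}^2}{2(\nu-1)}+o(1).
\end{equation}
If $\nu=2$, then $R_j(\alpha)\to-K_{\max}^2/2$.
\end{theorem}

Thus $R_j(\alpha)$ is bounded for every $C^{1,1}$-admissible domain. It does not tend to zero if $K_{\max}\ne0$, which is the case for every bounded $C^2$ domain.

Both theorems are deduced in Section~\ref{sec-C11} from a statement that requires no curvature. In it, the normal is replaced by a Lipschitz approximation.

\begin{definition}
Let $\alpha,\eps>0$. A locally Lipschitz map $m:S\to\RR^\nu$ with $|m|=1$ is an \emph{$(\alpha,\eps)$-normal field} if
\begin{itemize}
\item[(N1)] $\Phi(s,t):=s-tm(s)$ sends $S\times\big(0,\frac{2}{\alpha\sqrt\eps}\big)$ injectively into $\Omega$;
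\item[(N2)] $|m-n|\le\eps$ and $\|\dd m\|\le\eps\alpha$ almost everywhere.
\end{itemize}
\end{definition}

Given such a field, let $S_\alpha:=\Phi\big(S\times\{\frac1{2\alpha}\}\big)$, and transport $m$ to this Lipschitz hypersurface by $\Phi$. Let $T_\alpha$ be the operator in $L^2(S_\alpha)$ generated by
\begin{equation}\label{eq-form}
\ft_\alpha[v]:=\int_{S_\alpha}\Big(|\nabla v|^2-\alpha\Div_{S_\alpha}(v^2m)\Big)\dd S_\alpha,\qquad v\in H^1(S_\alpha).
\end{equation}
Here $\Div_{S_\alpha}X=\sum_i\xi_i\cdot\partial_{\xi_i}X$ for an orthonormal basis $(\xi_i)$ of the tangent space. If $m=n$, then $\Div_{S_\alpha}(v^2m)=K_\alpha v^2$ and we recover \eqref{eq-T}.

\begin{theorem}\label{thm3}
There are $C,\eps_0>0$, depending only on $\nu$, with the following property. If $S$ carries an $(\alpha,\eps)$-normal field with $\eps\le\eps_0$, then $\fq_\alpha$ and $\ft_\alpha$ are closed and lower semibounded, and:
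\begin{itemize}
\item[(i)] if $E_j(Q^\Omega_\alpha)<0$ or $E_j(T_\alpha)<\alpha^2$, then $|E_j(T_\alpha)|\le2\alpha^2$ and
\[
\big|E_j(Q^\Omega_\alpha)+\alpha^2-E_j(T_\alpha)\big|\le C\eps^2\big(\eps\alpha^2+|E_j(T_\alpha)|\big);
\]
\item[(ii)] if $\mu<\alpha^2$ belongs to the spectrum of one of the operators $Q^\Omega_\alpha+\alpha^2$ and $T_\alpha$, then its distance to the spectrum of the other is at most $C\eps^2(\eps\alpha^2+|\mu|)$.
\end{itemize}
\end{theorem}

Part (ii) also applies inside the essential spectrum. For a periodic $C^{1,1}$-admissible domain, for example, it locates the negative bands and gaps up to $\cO(1)$. Two further consequences are proved in Section~\ref{sec-cor}.

\begin{cor}\label{cor1}
Let $S$ be compact and $C^1$, and let $\omega\not\equiv0$ be a concave modulus of continuity with $|n(s)-n(s')|\le\omega(|s-s'|)$. For large $\alpha$ there exist $(\alpha,\eps)$-normal fields with $\eps=2\sqrt\nu\,\omega(1/\alpha)$. For any choice of them,
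\[
E_j(Q^\Omega_\alpha)=-\alpha^2+E_j(T_\alpha)+\cO\big(\alpha^2\omega(1/\alpha)^2\big)
\]
uniformly in all $j$ with $E_j(Q^\Omega_\alpha)<0$. For fixed $j$ the remainder is $\cO\big(\alpha^2\omega(1/\alpha)^3\big)$. In particular, for fixed $j$ it is bounded if $S$ is $C^{1,2/3}$, and it tends to zero if $S$ is $C^{1,\theta}$ with $\theta>2/3$.
\end{cor}

It was pointed out in \cite[Section 8]{PP} that the results of that paper do not separate the eigenvalues when $K$ is maximal on an open set. Theorem~\ref{thm2} covers this case.

\begin{cor}\label{cor2}
Let $S$ be compact and $C^{1,1}$. Let $\Lambda_j$ be the $j$th min-max value of the form $\int_S\big(|\nabla v|^2-\frac12|L|^2v^2\big)\dd S$ on the space of those $v\in H^1(S)$ that vanish almost everywhere on $\{K<K_{\max}\}$, with $\Lambda_j=+\infty$ if this space has dimension less than $j$. Then
\[
\lim_{\alpha\to+\infty}\big(E_j(Q^\Omega_\alpha)+\alpha^2+\alpha K_{\max}\big)=\Lambda_j .
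\]
\end{cor}

Section~\ref{sec-opt} deals with optimality. Both terms on the right of \eqref{eq-th1} are needed for balls, and no rotation-invariant second-order operator has a uniform remainder $o(1)$ there. For bounded domains, the threshold $0$ in Theorem~\ref{thm1} can be raised to any number below the first Dirichlet eigenvalue, and in general to no number above it. Finally, $R_1(\alpha)$ can be unbounded for a domain that is $C^{1,\theta}$ for every $\theta<1$. We do not know whether the exponents given by Corollary~\ref{cor1} in the class $C^{1,\theta}$ are optimal when $\theta<1$.

The proof of Theorem~\ref{thm3} occupies Sections \ref{sec-aux}--\ref{sec-low}. From \cite{PP} we take the splitting of a function into a product $v(s)\psi(t)$ and a transversally orthogonal part. The elimination of the second part is the classical Schur complement argument; see \cite{KKR,KRRS} for its use in related problems. The improvement has two sources. On $S_\alpha$ all the first-order terms are reproduced exactly. Moreover, the orthogonal part is controlled by its gradient alone, so that no spectral gap is needed and the estimates persist up to the energy zero. We never differentiate the curvature.

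\section{Auxiliary estimates}\label{sec-aux}

All Hilbert spaces are real. We write $\fb[u]=\fb(u,u)$ and $(\fb-\mu)(u,f)=\fb(u,f)-\mu\langle u,f\rangle$, with the scalar product of the space in which $\fb$ acts. For large $\delta$ put
\[
\psi(t):=\sqrt2\,(e^{-t}-e^{-\delta})\ \text{ for }0\le t\le\delta,\qquad \psi(t):=0\ \text{ for }t>\delta .
\]
Then
\begin{equation}\label{eq-psi}
0\le\psi\le\sqrt2\,e^{-t},\qquad \psi'+\psi=-\sqrt2\,e^{-\delta}\ \text{ on }(0,\delta).
\end{equation}

\begin{lemma}\label{lem-mean}
There is an absolute constant $C$ such that, for $\delta\ge1$ and $F\in C^2([0,\delta])$,
\[
\Big|\int_0^\delta F\psi^2\,\dd t-F(\tfrac12)\Big|\le C\Big(\|F''\|_\infty+e^{-\delta}\big(\|F\|_\infty+\|F'\|_\infty\big)\Big).
\]
\end{lemma}

\begin{proof}
We have $0\le2e^{-2t}-\psi^2\le4e^{-\delta}e^{-t}$ on $(0,\infty)$. Hence
\[
\int\psi^2\,\dd t=1+\cO(e^{-\delta}),\quad \int(t-\tfrac12)\psi^2\,\dd t=\cO(e^{-\delta}),\quad \int(t-\tfrac12)^2\psi^2\,\dd t\le C.
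\]
The claim follows from Taylor's formula at $t=\frac12$.
\end{proof}

\begin{lemma}\label{lem-orth}
If $\delta$ is large enough, then every $f\in H^1(0,\delta)$ with $\int_0^\delta f\psi\,\dd t=0$ satisfies
\[
f(0)^2\le\tfrac35\|f'\|^2_{L^2(0,\delta)},\qquad |f(t)|\le(1+\sqrt t)\,\|f'\|_{L^2(0,\delta)} .
\]
\end{lemma}

\begin{proof}
Let $\Psi(t):=\int_t^\delta\psi$. An integration by parts gives $\Psi(0)f(0)=-\int_0^\delta\Psi f'\,\dd t$. By \eqref{eq-psi} we have $\|\Psi\|_{L^2}\le1$, and $\Psi(0)^2\to2$ as $\delta\to\infty$. This proves the first inequality. The second follows from $|f(t)-f(0)|\le\sqrt t\,\|f'\|$.
\end{proof}

\begin{lemma}\label{lem-spec}
Let $B$ be self-adjoint with form $\fb$, and let $a>0$ and $\mu$ satisfy $\inf\spec B>-a$ and $|\mu|\le a$. Put
\[
d(B):=\inf_{u\ne0}\,\sup_{f\ne0}\frac{|(\fb-\mu)(u,f)|}{(\fb+a)[u]^{1/2}\,(\fb+a)[f]^{1/2}} .
\]
If $\mu\in\spec B$, then $d(B)=0$. If $d(B)\le\frac12$, then $\dist(\mu,\spec B)\le4a\,d(B)$.
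\end{lemma}

\begin{proof}
With respect to the scalar product $\fb+a$, the form $\fb-\mu$ is represented by $(B-\mu)(B+a)^{-1}$. The spectral theorem gives $d(B)=\inf_{x\in\spec B}|x-\mu|/(x+a)$. It remains to use $x+a\le|x-\mu|+2a$.
\end{proof}

\section{Reduction to a collar of the boundary}

Let $m$ be an $(\alpha,\eps)$-normal field. The dilation $x\mapsto\alpha x$ turns it into a $(1,\eps)$-normal field for $\alpha\Omega$. The operators $Q^\Omega_\alpha$ and $T_\alpha$ are unitarily equivalent to $\alpha^2$ times their counterparts for $\alpha\Omega$ with parameter $1$. Until the end of Section~\ref{sec-low} we therefore take
\[
\alpha=1,\qquad \delta:=\eps^{-1/2},\qquad \Sigma:=S\times(0,\delta),
\]
and write $Q,T,\fq,\ft$ without indices. All constants depend only on $\nu$, and $\eps$ is small in terms of $\nu$. Note that $\delta^2e^{-\delta}\le C\eps^3$.

\subsection{Change of variables}

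Suppose that
\begin{equation}\label{eq-close}
|m(s)\cdot(s-s')|\le\tfrac12|s-s'|,\qquad |t'|\,|m(s)-m(s')|\le\tfrac14|s-s'| .
\end{equation}
Since $\Phi(s,t)-\Phi(s',t')=(s-s')-(t-t')m(s)-t'\big(m(s)-m(s')\big)$, we then have
\begin{equation}\label{eq-bilip}
|\Phi(s,t)-\Phi(s',t')|\ge\tfrac14\big(|s-s'|+|t-t'|\big).
\end{equation}
By (N2), the conditions \eqref{eq-close} hold when $|t'|\le2\delta$ and $s,s'$ are close to a given point of $S$. Thus $\Phi$ is locally bi-Lipschitz. By (N1) and the invariance of domain, it is a homeomorphism of $S\times(0,2\delta)$ onto an open subset of $\Omega$. We identify $u$ with $u\circ\Phi$ on this set. The trace of $u$ on $S$ is then $u(\cdot,0)$.

At a point $s$ where $m$ is differentiable, let $I:T_sS\to\RR^\nu$ be the inclusion, and put
\begin{gather*}
M:=\dd m(s),\qquad b:=m-(m\cdot n)n\in T_sS,\\
g:=(I-tM)^*(I-tM),\qquad h:=g-b\otimes b .
\end{gather*}
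We have $\|M\|\le\eps$ and $|b|\le\eps$, and $M^*m=0$ because $|m|=1$. For $(X,\sigma)\in T_sS\times\RR$ it follows that
\[
|\dd\Phi(X,\sigma)|^2=|(I-tM)X-\sigma m|^2=(\sigma-b\cdot X)^2+hX\cdot X .
\]
With $\varphi:=\sqrt{\det h}$, $A:=\varphi h^{-1}$ and $Du:=\nabla_su+b\,\partial_tu$, this gives
\begin{equation}\label{eq-grad}
\dd x=\varphi\,\dd S\,\dd t,\qquad |\nabla u|^2\dd x=\big(\varphi\,|\partial_tu|^2+A\,Du\cdot Du\big)\dd S\,\dd t .
\end{equation}
In an orthonormal frame adapted to $T_sS$, both $\varphi$ and $A$ are fixed smooth functions of the small matrices $tM$ and $b\otimes b$. Hence, on $\Sigma$,
\begin{equation}\label{eq-coef}
\begin{gathered}
\varphi=1+\cO(\sqrt\eps),\qquad A=1+\cO(\sqrt\eps),\qquad \varphi(s,0)=\sqrt{1-|b|^2},\\
|\partial_t^k\varphi|+\|\partial_t^kA\|\le C\eps^k\quad\text{for }k=1,2,3 .
\end{gathered}
\end{equation}
In particular, $|\nabla u|^2$ is comparable to $|\nabla_su|^2+|\partial_tu|^2$. The one-dimensional trace inequality in the variable $t$ now shows that the boundary term in $\fq$ is infinitesimally form bounded. So $\fq$ is closed and lower semibounded.

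\subsection{The effective form}

We parametrize $S_1$ by $\Phi(\cdot,\frac12)$. For functions on $S$, the symbol $\|\cdot\|$ denotes the norm of $L^2(S)$, while $\|\cdot\|_\Omega$ is the norm of $L^2(\Omega)$. The metric of $S_1$ is $g|_{t=1/2}$. Put
\[
\varphi_*:=\sqrt{\det g},\qquad A_*:=\sqrt{\det g}\;g^{-1},\qquad V_*:=\partial_t\sqrt{\det g},\qquad\text{all at }t=\tfrac12 .
\]
These are obtained from $\varphi$, $A$ and $\partial_t\varphi$ by replacing the argument $b\otimes b$ by $0$. Therefore, at $t=\frac12$,
\begin{equation}\label{eq-star}
\varphi=\varphi_*+\cO(\eps^2),\qquad A=A_*+\cO(\eps^2),\qquad \partial_t\varphi=V_*+\cO(\eps^3).
\end{equation}
Since $(I-tM)^*m=b$, for a scalar function $F$ we have, at $t=\frac12$,
\[
\Div_{S_1}(Fm)=g^{-1}b\cdot\nabla F+F\tr\big(g^{-1}(I-tM)^*M\big)=\varphi_*^{-1}\big(A_*b\cdot\nabla F-V_*F\big).
\]
Consequently,
\begin{equation}\label{eq-t}
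(\ft-\mu)[v]=\int_S\Big(A_*\nabla v\cdot\nabla v-2vA_*b\cdot\nabla v+(V_*-\mu\varphi_*)v^2\Big)\dd S .
\end{equation}
As $\varphi_*-1$, $A_*-1$, $V_*$ and $b$ are $\cO(\eps)$, we get
\begin{equation}\label{eq-rough}
\big|\ft[v]-\|\nabla v\|^2\big|\le C\eps\big(\|\nabla v\|^2+\|v\|^2\big).
\end{equation}
So $\ft$ is closed and lower semibounded. Moreover, we can fix $c_0\ge1$ such that, with $a(\mu):=|\mu|+c_0\eps$,
\begin{equation}\label{eq-N}
N_\mu(v)^2:=\big(\ft+a(\mu)\big)[v]\asymp\|\nabla v\|^2+(\eps+|\mu|)\|v\|^2\qquad\text{for all }\mu\in\RR .
\end{equation}
Here $\asymp$ means a two-sided bound with constants depending only on $\nu$. In particular, $T\ge-c_0\eps$.

\subsection{Decomposition of the form domain}

For $v\in H^1(S)$ and $u\in H^1(\Omega)$ define
\[
(Jv)(s,t):=v(s)\psi(t),\qquad (Pu)(s):=\|\psi\|_{L^2}^{-2}\int_0^\delta u(s,t)\psi(t)\,\dd t .
\]
The set $\Phi\big(S\times(0,\delta]\big)$ is relatively closed in $\Omega$, because $S$ is closed and $|\Phi(s,t)-s|=t$. Hence $Jv$, extended by zero, belongs to $H^1(\Omega)$. The maps $J:H^1(S)\to H^1(\Omega)$ and $P:H^1(\Omega)\to H^1(S)$ are bounded, and $PJ=1$. Every $u\in H^1(\Omega)$ thus has a unique representation
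\begin{equation}\label{eq-dec}
u=Jv+w,\qquad v=Pu,\qquad w\in W:=\ker P .
\end{equation}
Let $\fp:=\fq+1$ be the form of $Q+1$. The upper and the lower bound both come from the next identity.

\begin{lemma}
For $v\in H^1(S)$, $u\in H^1(\Omega)$ and $\mu\in\RR$,
\begin{multline}\label{eq-id}
(\fp-\mu)(Jv,u)=\int_\Sigma\psi\Big(A(\nabla v-vb)\cdot Du+(\partial_t\varphi-\mu\varphi)\,vu\Big)\dd S\,\dd t\\
+\psi(0)\int_S\big(\varphi(s,0)-1\big)v(s)u(s,0)\,\dd S+r(v,u),
\end{multline}
where $|r(v,u)|\le C\delta^{1/2}e^{-\delta}\|v\|\,\|u\|_{H^1(\Sigma)}$.
\end{lemma}

\begin{proof}
By \eqref{eq-grad}, the left-hand side equals
\[
\int_\Sigma\Big(A\,D(v\psi)\cdot Du+\varphi v(\psi'\partial_tu+\psi u)-\mu\varphi\psi vu\Big)\dd S\,\dd t-\psi(0)\int_Sv\,u(\cdot,0)\,\dd S .
\]
We insert
\begin{equation}\label{eq-DJ}
D(v\psi)=\psi(\nabla v-vb)+(\psi'+\psi)vb
\end{equation}
and $\psi'\partial_tu+\psi u=(\psi'+\psi)(\partial_tu+u)-\partial_t(\psi u)$. Since $\psi(\delta)=0$,
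\[
-\int_0^\delta\varphi\,\partial_t(\psi u)\,\dd t=\varphi(s,0)\psi(0)u(s,0)+\int_0^\delta\psi u\,\partial_t\varphi\,\dd t .
\]
In view of \eqref{eq-psi}, this yields \eqref{eq-id} with
\[
r(v,u)=-\sqrt2\,e^{-\delta}\int_\Sigma v\big(Ab\cdot Du+\varphi(\partial_tu+u)\big)\dd S\,\dd t .
\]
The bound on $r$ is the Cauchy--Schwarz inequality.
\end{proof}

From now on we write $\lambda_j:=E_j(Q)+1$ and $\tau_j:=E_j(T)$.

\section{Proof of Theorem \ref{thm3}: upper bound}

\subsection{The form on product functions}

\begin{lemma}\label{lem-prod}
There is $c_1>0$ such that, for $\mu\in\RR$ and $v,f\in H^1(S)$,
\[
\big|(\fp-\mu)(Jv,Jf)-(\ft-\mu)(v,f)\big|\le c_1\eps^2N_\mu(v)N_\mu(f).
\]
\end{lemma}

\begin{proof}
The difference is a symmetric form and $N_\mu$ is a Hilbert norm, so it suffices to treat $f=v$. Lemma~\ref{lem-mean}, \eqref{eq-coef} and \eqref{eq-star} give
\begin{gather*}
\int_0^\delta\psi^2A\,\dd t=A_*+\cO(\eps^2),\qquad \int_0^\delta\psi^2\varphi\,\dd t=\varphi_*+\cO(\eps^2),\\
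\int_0^\delta\psi^2\partial_t\varphi\,\dd t=V_*+\cO(\eps^3),\qquad \psi(0)^2\big(\varphi(s,0)-1\big)=-|b|^2+\cO(\eps^3).
\end{gather*}
Take $u=Jv$ in \eqref{eq-id} and use \eqref{eq-DJ}. The terms containing $e^{-\delta}$ are $\cO(\eps^3)\|v\|^2_{H^1(S)}$. Hence
\begin{multline*}
(\fp-\mu)[Jv]=\int_S\Big(A_*(\nabla v-vb)\cdot(\nabla v-vb)+\big(V_*-\mu\varphi_*-|b|^2\big)v^2\Big)\dd S\\
+\cO(\eps^2)\Big(\|\nabla v\|^2+(\eps+|\mu|)\|v\|^2\Big).
\end{multline*}
The integral differs from \eqref{eq-t} by $\int_S(A_*b\cdot b-|b|^2)v^2\,\dd S=\cO(\eps^3)\|v\|^2$. We conclude by \eqref{eq-N}.
\end{proof}

\subsection{Upper bound for the eigenvalues}

Assume $\tau_j\le\frac32$ and put $\mu:=\tau_j+4c_1\eps^2a(\tau_j)$. For small $\eps$ we have $\tau_j+a(\mu)\le3a(\tau_j)$, and so
\[
\tau_j-\mu+c_1\eps^2\big(\tau_j+a(\mu)\big)<0 .
\]
By the definition of $\tau_j$, the form $\ft-\mu+c_1\eps^2N_\mu^2$ is then negative definite on some $j$-dimensional subspace $F\subset H^1(S)$. By Lemma~\ref{lem-prod}, $\fp-\mu$ is negative definite on the $j$-dimensional space $JF$. This proves
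\begin{equation}\label{eq-up}
\lambda_j\le\tau_j+4c_1\eps^2a(\tau_j)\qquad\text{whenever }\tau_j\le\tfrac32 .
\end{equation}

\section{Proof of Theorem \ref{thm3}: lower bound and spectra}\label{sec-low}

\subsection{Lower bound for the quadratic form}

\begin{prop}\label{prop-low}
There is $c_2>0$ such that, for $-2\le\mu\le1$ and $u=Jv+w$ as in \eqref{eq-dec},
\begin{equation}\label{eq-low}
(\fp-\mu)[u]\ge(\ft-\mu)[v]-c_2\eps^2N_\mu(v)^2+(1-\mu)\|w\|_\Omega^2 .
\end{equation}
\end{prop}

We treat the contribution of $w$ and the cross term in two lemmas.

\begin{lemma}\label{lem-w}
For $w\in W$ we have
\begin{equation}\label{eq-trace}
\int_Sw^2\,\dd S\le\frac23\int_{\Phi(\Sigma)}|\nabla w|^2\dd x ,
\end{equation}
and consequently $(\fp-\mu)[w]\ge\frac13\|\nabla w\|_\Omega^2+(1-\mu)\|w\|_\Omega^2$ for all $\mu\in\RR$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem-orth} to $w(s,\cdot)$ and integrate over $S$. Then use \eqref{eq-grad} and $\varphi\ge\frac9{10}$.
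\end{proof}

\begin{lemma}\label{lem-cross}
For $|\mu|\le2$, $v\in H^1(S)$ and $w\in W$,
\[
|(\fp-\mu)(Jv,w)|\le C\eps\,N_\mu(v)\,\|\nabla w\|_\Omega .
\]
\end{lemma}

\begin{proof}
We estimate the terms of \eqref{eq-id} with $u=w$. Since $Pw=0$,
\begin{equation}\label{eq-orth}
\int_0^\delta\psi w\,\dd t=0,\qquad\int_0^\delta\psi\nabla_sw\,\dd t=0\qquad\text{for almost all }s .
\end{equation}
Split $Dw=\nabla_sw+b\,\partial_tw$. In the term with $\nabla_sw$, the relation \eqref{eq-orth} allows us to replace $A$ by $A(s,t)-A(s,0)=\cO(\eps t)$, and $\|t\psi\|_{L^2}\le C$. In the other term we use $|b|\le\eps$. Thus
\[
\Big|\int_\Sigma\psi A(\nabla v-vb)\cdot Dw\,\dd S\,\dd t\Big|\le C\eps\big(\|\nabla v\|+\eps\|v\|\big)\|\nabla w\|_\Omega .
\]
In the same way we may subtract from $\partial_t\varphi-\mu\varphi$ its value at $t=0$. By \eqref{eq-coef}, what remains is $\cO\big(\eps(\eps+|\mu|)t\big)$. Lemma~\ref{lem-orth} and the bound $\int t(1+\sqrt t)\psi\,\dd t\le C$ give
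\[
\Big|\int_\Sigma\psi(\partial_t\varphi-\mu\varphi)vw\,\dd S\,\dd t\Big|\le C\eps(\eps+|\mu|)\|v\|\,\|\nabla w\|_\Omega .
\]
The boundary term is at most $C\eps^2\|v\|\,\|\nabla w\|_\Omega$ in modulus, by \eqref{eq-coef} and \eqref{eq-trace}. So is $r(v,w)$, because Lemma~\ref{lem-orth} gives $\|w\|_{H^1(\Sigma)}\le C\delta\|\nabla w\|_\Omega$. Finally, $\|\nabla v\|+(\eps+|\mu|)\|v\|\le CN_\mu(v)$ for $|\mu|\le2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-low}]
Expand $(\fp-\mu)[Jv+w]$, apply Lemmas \ref{lem-prod}, \ref{lem-w} and \ref{lem-cross}, and use
\[
2C\eps N_\mu(v)\|\nabla w\|_\Omega\le\tfrac13\|\nabla w\|_\Omega^2+3C^2\eps^2N_\mu(v)^2 .\qedhere
\]
\end{proof}

Let $|\mu|\le1$. By \eqref{eq-N} we have $N_{-a(\mu)}\asymp N_\mu$. So \eqref{eq-low}, taken at the point $-a(\mu)$, gives
\begin{equation}\label{eq-coer}
\big(\fp+a(\mu)\big)[u]\ge\tfrac12N_\mu(Pu)^2+\|u-JPu\|_\Omega^2 .
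\end{equation}
In particular, $\inf\spec(Q+1)>-c_0\eps$.

\subsection{Lower bound for the eigenvalues}\label{ss-low}

Assume $\lambda_j<1$ and take $\mu\in(\lambda_j,1)$. The form $\fp-\mu$ is negative definite on some $j$-dimensional subspace $F\subset H^1(\Omega)$. By \eqref{eq-low}, $P$ is injective on $F$, and $\ft-\mu-c_2\eps^2N_\mu^2$ is negative definite on $PF$. Hence
\[
\tau_j-\mu\le c_2\eps^2\big(\tau_j+a(\mu)\big)\le c_2\eps^2\big(2a(\tau_j)+|\tau_j-\mu|\big).
\]
Letting $\mu\downarrow\lambda_j$, we obtain for small $\eps$
\begin{equation}\label{eq-down}
\lambda_j\ge\tau_j-4c_2\eps^2a(\tau_j).
\end{equation}
This forces $\tau_j\le\frac32$, so \eqref{eq-up} holds as well. In the remaining case $\tau_j<1\le\lambda_j$, the bound \eqref{eq-down} is trivial and \eqref{eq-up} applies again. Since $\tau_j\ge-c_0\eps$, part (i) is proved.

\subsection{Comparison of the spectra}

Both spectra lie in $[-c_0\eps,\infty)$, so we may assume $|\mu|<1$. We use Lemma~\ref{lem-spec} with $a=a(\mu)$.

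By Lemma~\ref{lem-w}, the form $\fp-\mu$ is coercive on the closed subspace $W$. For each $v\in H^1(S)$ there is therefore a unique $w_v\in W$ such that $J_\mu v:=Jv+w_v$ is $(\fp-\mu)$-orthogonal to $W$. The map $J_\mu$ is bounded and $PJ_\mu=1$. Hence $H^1(\Omega)$ is the topological direct sum of $J_\mu H^1(S)$ and $W$. Lemmas \ref{lem-w} and \ref{lem-cross} give $\|\nabla w_v\|_\Omega\le C\eps N_\mu(v)$. The symmetric form
\[
\fs(v,f):=(\fp-\mu)(J_\mu v,J_\mu f)=(\fp-\mu)(Jv,Jf)+(\fp-\mu)(w_v,Jf)
\]
thus satisfies, by Lemmas \ref{lem-prod} and \ref{lem-cross},
\begin{equation}\label{eq-schur}
\big|\fs(v,f)-(\ft-\mu)(v,f)\big|\le c_3\eps^2N_\mu(v)N_\mu(f).
\end{equation}

Suppose that $\mu\in\spec T$, so that $d(T)=0$. For all $u\in H^1(\Omega)$ we have $(\fp-\mu)(J_\mu v,u)=\fs(v,Pu)$. Together with \eqref{eq-coer} and \eqref{eq-schur}, this gives $d(Q+1)\le2c_3\eps^2$.

Suppose next that $d(T)>c_3\eps^2$. By \eqref{eq-schur}, $\fs$ defines an isomorphism of $H^1(S)$ onto its dual. The form $\fp-\mu$ is block diagonal in the above direct sum, so it defines an isomorphism of $H^1(\Omega)$ onto its dual, and $\mu\notin\spec(Q+1)$. In other words, $\mu\in\spec(Q+1)$ implies $d(T)\le c_3\eps^2$.

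In both cases Lemma~\ref{lem-spec} gives the distance bound in (ii). Theorem~\ref{thm3} is proved.

\medskip

We now return to the original scale. There \eqref{eq-rough} and the min-max principle give
\begin{equation}\label{eq-size}
|E_j(T_\alpha)|\le C\big(\eps\alpha^2+E_j(-\Delta_S)\big),\qquad j\in\NN .
\end{equation}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec-C11}

From here on, constants may depend on $\Omega$.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
Take $m=n$ and $\eps=(1+\|L\|_\infty)/\alpha$. Then (N2) holds, and (N1) follows from (H1) for large $\alpha$, since $\alpha\sqrt\eps\to\infty$. Theorem~\ref{thm3}(i) gives \eqref{eq-th1} and the uniform bound. For fixed $j$ we have $E_j(T_\alpha)=\cO(\alpha)$ by \eqref{eq-size}. So Theorem~\ref{thm3}(i) applies for large $\alpha$, and it gives $E_j(Q^\Omega_\alpha)<0$ and the remainder $\cO(1/\alpha)$.
\end{proof}

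\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Put $U:=K_{\max}-K\ge0$ and
\[
c:=\alpha K_{\max}+\tfrac12\|L\|_\infty^2+1,\qquad V:=c-\alpha K-\tfrac12|L|^2 .
\]
Then $1\le V\le\alpha U+C$. Since $\alpha K_\alpha=\alpha K+\frac12|L|^2+\cO(1/\alpha)$, we have $c-\alpha K_\alpha=\big(1+\cO(1/\alpha)\big)V$ uniformly on $S$. The metrics and the area elements of $S_\alpha$ and $S$ also agree up to factors $1+\cO(1/\alpha)$. All the terms in the Rayleigh quotients of $T_\alpha+c$ and $-\Delta_S+V$ are non-negative. Hence, uniformly in $j$,
\[
E_j(T_\alpha)+c=\big(1+\cO(1/\alpha)\big)E_j(-\Delta_S+V),\qquad E_j(-\Delta_S+V)\le e_j(\alpha)+C .
\]
In particular $|E_j(T_\alpha)|\le C\big(\alpha+e_j(\alpha)\big)$, and \eqref{eq-th2} follows from \eqref{eq-th1}.

Now fix $j$ and $\eta>0$. The set $\{U<\eta\}$ has positive measure, so it carries $j$ orthonormal functions. Approximating them in $L^2(S)$, we find a $j$-dimensional subspace of $H^1(S)$ on which $\int_S Uv^2\,\dd S\le2\eta\|v\|^2$. Thus $e_j(\alpha)\le C_{j,\eta}+2\eta\alpha$, and $e_j(\alpha)=o(\alpha)$. By \eqref{eq-th2},
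\begin{equation}\label{eq-R2}
R_j(\alpha)=E_j\big(-\Delta_S+\alpha U-\tfrac12|L|^2\big)-e_j(\alpha)+o(1).
\end{equation}
This gives the lower bound in \eqref{eq-R}. Next, $|L|^2\ge K^2/(\nu-1)$ and $|K^2-K_{\max}^2|\le CU$. Therefore
\[
E_j\big(-\Delta_S+\alpha U-\tfrac12|L|^2\big)\le e_j(\alpha+C)-\frac{K_{\max}^2}{2(\nu-1)} .
\]
If $\nu=2$, then $|L|^2=K^2$, and the left-hand side is also at least $e_j(\alpha-C)-K_{\max}^2/2$. A comparison of Rayleigh quotients gives $|e_j(\alpha\pm C)-e_j(\alpha)|\le Ce_j(\alpha)/\alpha=o(1)$. The remaining assertions follow from \eqref{eq-R2}.
\end{proof}

\section{Proof of Corollaries \ref{cor1} and \ref{cor2}}\label{sec-cor}

\begin{proof}[\bf Proof of Corollary \ref{cor1}]
Let $\eta:=\omega(1/\alpha)$. By concavity, $\omega(r)\le\eta(1+\alpha r)$ for all $r\ge0$, and $\alpha\eta\ge\omega(1)>0$ for $\alpha\ge1$. We regularize the components of $n$ by the classical inf-convolution
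\[
\widetilde m_i(s):=\min_{y\in S}\big(n_i(y)+\alpha\eta|s-y|\big),\qquad i=1,\dots,\nu .
\]
Each $\widetilde m_i$ is $\alpha\eta$-Lipschitz and satisfies $n_i-\eta\le\widetilde m_i\le n_i$. For large $\alpha$ we have $|\widetilde m|\ge\frac12$. With $\eps=2\sqrt\nu\,\eta$, the field $m:=\widetilde m/|\widetilde m|$ then obeys
\[
|m-n|\le\eps,\qquad |m(s)-m(s')|\le\eps\alpha|s-s'| .
\]
This gives (N2).

The number $\ell:=2/(\alpha\sqrt\eps)$ tends to zero. Suppose that $\Phi(s,t)=\Phi(s',t')$ with $t,t'\in[0,\ell)$. Then $|s-s'|\le2\ell$. Since $S$ is compact and $C^1$, and $\ell\eps\alpha=2\sqrt\eps\to0$, the conditions \eqref{eq-close} hold for large $\alpha$. By \eqref{eq-bilip}, $(s,t)=(s',t')$. In particular, the segments $\Phi\big(\{s\}\times(0,\ell)\big)$ do not meet $S$. They start inside $\Omega$ because $m\cdot n>0$, so they stay in $\Omega$. This gives (N1).

The uniform estimate now follows from Theorem~\ref{thm3}(i). For fixed $j$ we use in addition \eqref{eq-size}, which gives $E_j(T_\alpha)=\cO(\eps\alpha^2)$ because $\eps\alpha^2\to\infty$.
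\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor2}]
By Theorem~\ref{thm2} it suffices to show that $E_j(B_\alpha)\to\Lambda_j$, where $B_\alpha:=-\Delta_S+\alpha U-\frac12|L|^2$ and $U=K_{\max}-K$. The function $\alpha\mapsto E_j(B_\alpha)$ is non-decreasing and at most $\Lambda_j$. Let $\Lambda$ be its limit, which we may assume finite.

The first $j$ orthonormal eigenfunctions of $B_\alpha$ are then bounded in $H^1(S)$ and satisfy $\int_S Uv^2\,\dd S=\cO(1/\alpha)$. Along a sequence they converge weakly in $H^1(S)$ and strongly in $L^2(S)$. The limits are orthonormal and vanish almost everywhere on $\{U>0\}$. On their span, lower semicontinuity gives $\int_S\big(|\nabla v|^2-\frac12|L|^2v^2\big)\dd S\le\Lambda\|v\|^2$. Hence $\Lambda_j\le\Lambda$.
\end{proof}

\section{Optimality}\label{sec-opt}

\subsection{The remainder}

\begin{prop}\label{prop-ball}
Let $\Omega$ be the unit ball and $x:=E_j(-\Delta_S)/\alpha^2$. Uniformly in all $j$ with $E_j(Q^\Omega_\alpha)<0$,
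\begin{equation}\label{eq-ball}
E_j(Q^\Omega_\alpha)+\alpha^2-E_j(T_\alpha)=\frac{5-2\nu}{4}\,x-\frac{x^2}{2}+\cO(1/\alpha).
\end{equation}
For $\nu=3$ and $j=1$ the left-hand side is $\frac1{2\alpha}+\cO(\alpha^{-2})$. Moreover, for any numbers $a_\alpha\ge0$ and $b_\alpha\in\RR$,
\begin{equation}\label{eq-nogo}
\liminf_{\alpha\to+\infty}\ \max_{j:\,E_j(Q^\Omega_\alpha)<0}\big|E_j(Q^\Omega_\alpha)-E_j(-a_\alpha\Delta_S+b_\alpha)\big|\ge\frac1{16}.
\end{equation}
\end{prop}

\begin{proof}
Consider the spherical harmonics of degree $l$, and put
\[
\beta:=\tfrac\nu2-1,\qquad p:=l+\beta,\qquad \gamma_l:=l(l+\nu-2)=p^2-\beta^2,\qquad \widehat\alpha:=\alpha+\beta .
\]
The radial part of an eigenfunction with eigenvalue $-k^2$ is $r^{-\beta}I_p(kr)$, where $I_p$ is the modified Bessel function. The boundary condition reads
\[
y(k):=kI_p'(k)/I_p(k)=\widehat\alpha .
\]
We have $y(0)=p$, $y(k)>p$ for $k>0$, and $y(k)\to\infty$ as $k\to\infty$. So a root $k>0$ exists exactly when $l<\alpha$. It is unique, because the boundary term of the radial form has rank one. The radial form increases with $l$, and hence so does $-k^2$. Thus $E_j(Q^\Omega_\alpha)$, $E_j(T_\alpha)$ and $E_j(-\Delta_S)$ correspond to the same $l$, and $x=\gamma_l/\alpha^2$.

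Put $\rho:=\sqrt{p^2+k^2}$ and $z:=k^2/\rho^2\in[0,1]$. We need the Debye-type expansion
\begin{equation}\label{eq-debye}
y=Y+\cO(\rho^{-2}),\qquad Y:=\rho-\frac z2+\frac{4z-5z^2}{8\rho},
\end{equation}
uniformly in $l$ and $k$ with $\rho\ge6$. To check it, note that Bessel's equation gives $ky'+y^2=\rho^2$. The relations $k\rho'=z\rho$ and $kz'=2z(1-z)$ give $kY'+Y^2=\rho^2+\cO(1/\rho)$. Hence $\zeta:=\rho^2(y-Y)$ satisfies
\[
k\zeta'+(y+Y-2z)\zeta=\cO(\rho),\qquad y+Y-2z\ge\rho/2 .
\]
So $|\zeta|$ decreases wherever it exceeds an absolute constant. If $p\ge6$, then $\zeta=0$ at $k=0$. For the finitely many other values of $p$ we start from the point where $\rho=6$. Thus $\zeta$ is uniformly bounded, which proves \eqref{eq-debye}.

Since $y$ is bounded on $\{\rho\le6\}$, the expansion applies at the root for large $\alpha$. Up to errors $\cO(1/\alpha)$, it gives successively
\begin{gather*}
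\rho=\widehat\alpha+\frac z2,\qquad z=1-x,\qquad z\rho=\rho-\frac{p^2}{\rho}=\widehat\alpha-\frac{p^2}{\widehat\alpha}+\frac{1-x^2}{2},\\
\rho^2=\widehat\alpha^2+z\rho-z(1-z)=\widehat\alpha^2+\widehat\alpha-\frac{p^2}{\widehat\alpha}+\frac{(1-x)^2}{2}.
\end{gather*}
As $-k^2=p^2-\rho^2$, we arrive at
\begin{equation}\label{eq-ballQ}
E_j(Q^\Omega_\alpha)+\alpha^2=\gamma_l+\frac{\gamma_l}{\alpha}-(\nu-1)\alpha-\beta(1+x)-\frac{(1-x)^2}{2}+\cO(1/\alpha).
\end{equation}
On the other hand, $S_\alpha$ is the sphere of radius $1-\frac1{2\alpha}$, so
\begin{equation}\label{eq-ballT}
E_j(T_\alpha)=\gamma_l+\frac{\gamma_l}{\alpha}+\frac{3x}{4}-(\nu-1)\alpha-\frac{\nu-1}{2}+\cO(1/\alpha)
\end{equation}
as long as $x$ is bounded. Subtraction gives \eqref{eq-ball}.

For $\nu=3$ and $l=0$ the boundary condition is $k\coth k=\alpha+1$. Hence $E_1(Q^\Omega_\alpha)=-(\alpha+1)^2+\cO(e^{-\alpha})$, whereas $E_1(T_\alpha)=-2\alpha-1-\frac1{2\alpha}+\cO(\alpha^{-2})$.

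Finally, by \eqref{eq-ballQ} the difference in \eqref{eq-nogo} has the form $f(x)=-x^2/2+\ell_\alpha(x)+\cO(1/\alpha)$ with $\ell_\alpha$ affine. Choose degrees $l<\alpha$ whose values of $x$ are $0$, $x_1\to\frac12$ and $x_2\to1$, and put $\vartheta:=x_1/x_2$. The quantity $f(x_1)-(1-\vartheta)f(0)-\vartheta f(x_2)$ tends to $\frac18$ and is at most $2\max|f|$. This proves \eqref{eq-nogo}.
\end{proof}

For the ball we have $e_j(\alpha)=\gamma_l$. So \eqref{eq-ballQ} also shows that the term $e_j(\alpha)/\alpha$ in \eqref{eq-th2} is necessary. In particular, $R_j(\alpha)$ is of order $\alpha$ at the top of the negative spectrum.

\subsection{The range of energies}

\begin{prop}
Let $\Omega$ be bounded, and let $E^D$ be its first Dirichlet eigenvalue. If $0<E_*<E^D$, then Theorems \ref{thm1} and \ref{thm2} and Corollary~\ref{cor1} hold for all $j$ with $E_j(Q^\Omega_\alpha)<E_*$, with constants depending on $E_*$. If $E_*>E^D$, this extension of Theorem~\ref{thm1} fails for the unit ball.
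\end{prop}

\begin{proof}
Let $W_\alpha$ be the space $W$ in the original scale, and fix $E'\in(E_*,E^D)$. We claim that $\fq_\alpha[w]\ge E'\|w\|_\Omega^2$ on $W_\alpha$ for large $\alpha$.

Otherwise there are $\alpha_i\to\infty$ and normalized $w_i\in W_{\alpha_i}$ with $\fq_{\alpha_i}[w_i]<E'$. By \eqref{eq-trace}, they are bounded in $H^1(\Omega)$ and $\int_Sw_i^2\,\dd S=\cO(1/\alpha_i)$. A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$, to a normalized $w\in H^1_0(\Omega)$. Again by \eqref{eq-trace}, $\fq_{\alpha_i}[w_i]$ is at least the Dirichlet integral of $w_i$ outside the collar, whose width tends to zero. Hence $\|\nabla w\|_\Omega^2\le E'<E^D$, which is impossible.

It follows that, for $E\le E_*$ and $w\in W_\alpha$,
\[
(\fq_\alpha-E)[w]\ge(1-E_*/E')\,\fq_\alpha[w]\ge\tfrac13(1-E_*/E')\|\nabla w\|_\Omega^2 .
\]
We use this in place of Lemma~\ref{lem-w} in the proof of Proposition~\ref{prop-low}. After rescaling, we obtain \eqref{eq-low} for $-2\le\mu\le1+E_*/\alpha^2$, without its last term and with a larger $c_2$. This is all that Subsection~\ref{ss-low} requires, and the first assertion follows.

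Now let $\Omega$ be the unit ball. The regular radial solution of $-\Delta u=Eu$ satisfies $u'(1)/u(1)\to+\infty$ as $E\downarrow E^D$. So $Q^\Omega_\alpha$ has an eigenvalue that tends to $E^D$. Take $\alpha\in\NN+\frac12$. By \eqref{eq-ballT}, the eigenvalues of $T_\alpha-\alpha^2$ with the consecutive degrees $l=\alpha\pm\frac12$ are $\pm\alpha+\cO(1)$. Thus $T_\alpha-\alpha^2$ has no spectrum in $(-\alpha/2,\alpha/2)$, and \eqref{eq-th1} fails for that eigenvalue.
\end{proof}

\subsection{The regularity}

\begin{prop}
There is a bounded planar domain whose boundary is $W^{2,p}$ for all $p<\infty$, hence $C^{1,\theta}$ for all $\theta<1$, and for which $\liminf_{\alpha\to+\infty}R_1(\alpha)=-\infty$.
\end{prop}

\begin{proof}
Let $X$ be the set of positive functions in the Fr\'echet space $\bigcap_{p<\infty}W^{2,p}(\RR/2\pi\ZZ)$. It is open, so it is a Baire space. With $f\in X$ we associate the domain $\{r<f(\phi)\}$ in polar coordinates. Its curvature
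\[
K=(f^2+2f'^2-ff'')(f^2+f'^2)^{-3/2}
\]
is integrable, so $-\Delta_S-\alpha K$ is defined by its form on $H^1(S)\subset L^\infty(S)$.

For fixed $\alpha$, the number $R_1(\alpha)$ depends continuously on $f$. Indeed, after a radial pull-back to the unit disk and the unit circle, the coefficients of the forms are continuous in $f$ with values in $L^\infty$, and $K$ is continuous with values in $L^1$. Therefore the sets
\[
X_N:=\{f\in X:\ R_1(\alpha)<-N\text{ for some }\alpha>N\},\qquad N\in\NN,
\]
are open. By Theorem~\ref{thm2}, $X_N$ contains every smooth $f\in X$ with $K_{\max}>\sqrt{2N}$.

Such functions are dense in $X$. To see this, start from a smooth $f$ and take $\chi\in C_c^\infty(-1,1)$ with $\chi(\phi)=\phi^2$ near $0$. For any $c>0$, the functions $f(\phi)-c\eta^2\chi(\phi/\eta)$ tend to $f$ in $X$ as $\eta\to0$. Their curvature at $\phi=0$ does not depend on $\eta$, and it tends to $+\infty$ with $c$. By Baire's theorem, $\bigcap_NX_N$ is non-empty.
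\end{proof}

\end{document}
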